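# Bulk eigenvalue statistics for random simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the adjacency matrix of the $d$-dimensional Linial–Meshulam complex on $n$ vertices with cell probability $p$. For every fixed $d\ge2$ and $np(1-p)\ge n^\alpha$, where $\alpha>0$ is arbitrary, we show that the local eigenvalue correlation functions of $A$ at each bulk energy are asymptotically those of the Gaussian Orthogonal Ensemble. We also prove a local semicircle law down to the optimal scale, and complete delocalization of the bulk eigenvectors.

## 1. Introduction and results

### 1.1. Introduction

On the scale of their spacing, the eigenvalues of a large disordered matrix with extended eigenvectors are expected to depend only on its symmetry class. For random graphs this is now well understood. The bulk statistics of the Gaussian Orthogonal Ensemble (GOE) were established for Erdős–Rényi graphs of polynomially growing degree in [9, 15], and of polylogarithmic degree in [14]. For random regular graphs they were first obtained by Bauerschmidt, Huang, Knowles and Yau [3], and they are now known for fixed degree as well [13, 23].

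The higher-dimensional counterpart of the Erdős–Rényi graph is the Linial–Meshulam complex [20, 22]. Gundert and Wagner [12] located the spectrum of its adjacency matrix. Knowles and Rosenthal [17] found the spectral edges to leading order and proved the global semicircle law. To our knowledge, the local statistics have not been determined for any dimension $d\ge2$ and any $p$.

There are two obstacles. First, the matrix is far from mean-field: it has $N\asymp n^d$ rows, but only $O(N^{1/d})$ entries of each row can be nonzero. Second, each random bit is shared by $\binom{d+1}2$ entries above the diagonal. The universality results for correlated entries [2, 10] require a covariance comparable to that of the GOE. Those for band matrices [8, 26, 27] require independent entries and a lattice geometry. In this paper we prove GOE statistics in every dimension.

### 1.2. Main results

Fix $d\ge2$. We call the $d$-element subsets $x,y$ of $\{1,\dots,n\}$ *faces*, and the $(d+1)$-element subsets $\tau$ *cells*. Matrices are indexed by the $N=\binom nd$ faces. For $\tau=\{v_0<\dots<v_d\}$, let $P_\tau$ be the coordinate projection onto the faces of $\tau$, and set
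$$b_\tau=\sum_{i=0}^d(-1)^i\,\mathbf e_{\tau\setminus\{v_i\}},\qquad B_\tau=P_\tau-b_\tau b_\tau^* .$$
Let $(\xi_\tau)$ be independent Bernoulli($p$) variables. The adjacency matrix of the Linial–Meshulam complex is $A=\sum_\tau\xi_\tau B_\tau$, the degree matrix minus the upper Laplacian. We normalize it as
$$H=\frac{A+dp}{q},\qquad q=\sqrt{d(n-d)p(1-p)},$$
and assume throughout that, for some fixed $\alpha>0$,
$$np(1-p)\ge n^\alpha. \tag{1.1}$$

Let $\varrho(E)=\frac1{2\pi}\sqrt{4-E^2}$ be the semicircle density and $m(z)$ its Stieltjes transform. Let $W$ be an $N\times N$ GOE matrix, with $\mathbb EW_{xy}^2=(1+\delta_{xy})/N$.

**Theorem 1.1.** *Fix $\kappa>0$, $k\ge1$ and $\phi\in C_c(\mathbb R^k)$. Let $\lambda_i$ and $\mu_i$ be the eigenvalues of $H$ and $W$. Then, as $n\to\infty$ and uniformly in $|E|\le2-\kappa$,*
$$\mathbb E\sum\phi\big(N\varrho(E)(\lambda_{i_1}-E),\dots,N\varrho(E)(\lambda_{i_k}-E)\big)=\mathbb E\sum\phi\big(N\varrho(0)\mu_{i_1},\dots,N\varrho(0)\mu_{i_k}\big)+o(1),$$
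*where the sums run over distinct indices $i_1,\dots,i_k$.*

No average over the energy is taken. For example, the case $k=1$, $E=dp/q$ implies that $A$ is invertible with probability $1-o(1)$.

We write $X\prec Y$ if $\mathbb P(X>N^\varepsilon Y)\le N^{-D}$ for all fixed $\varepsilon,D>0$ and large $n$.

**Theorem 1.2.** *Fix $\kappa,\varepsilon>0$. Simultaneously for all $z=E+\mathrm i\eta$ with $|E|\le2-\kappa$ and $N^{-1+\varepsilon}\le\eta\le10$,*
$$\max_{x,y}\big|(H-z)^{-1}_{xy}-m(z)\delta_{xy}\big|\prec\frac1q+\frac1{\sqrt{N\eta}}. \tag{1.2}$$
*Every unit eigenvector $\mathbf v$ of $H$ with eigenvalue in $[-2+\kappa,2-\kappa]$ satisfies $\|\mathbf v\|_\infty\prec N^{-1/2}$.*

By Theorem 1.2 and [18], the matrix $H+\sqrt sW$ has GOE statistics once $s\ge N^{-1+\varepsilon}$. The main problem is to remove $W$. For this we use the central idea of [3]. There, one finds a jump process that preserves the ensemble exactly, and whose generator is close to that of Dyson Brownian motion on local spectral observables. These observables are then almost stationary under Dyson Brownian motion.

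In [3] the jumps are switchings, whose covariance matches that of the Brownian motion. Our jumps resample cells. They span only $O(N^{1+1/d})$ directions in the space of symmetric matrices, so the two covariances are very different. We show that their difference nevertheless becomes negligible when it is evaluated on four eigenvectors with nearby eigenvalues (Proposition 5.1). The proof constructs a Lyapunov function along a flow that builds the complex cell by cell.

We do not treat the spectral edge, or values of $p$ outside (1.1).

### 1.3. Further related results

Other results on spectra of random complexes include norm bounds in the sparse regime [19], macroscopic central limit theorems [16], and limiting spectral distributions for related operators and models [1, 7, 21].

Several ingredients of our proof have precedents. Following the resolvent along characteristics is a standard method; see [24]. A Bernoulli flow was used for Erdős–Rényi graphs in [14]. The quadratic equation for products of two resolvents in Section 4 is modelled on the loop hierarchy of Yau and Yin [27]. Eigenvector estimates are used to compare band matrices with mean-field ones in [26, 27]. Fourth moments of eigenvectors are combined with switching identities in [13]. A different route to universality, through loop equations, was introduced in [5] and applied in [11, 13].

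*Notation.* The constants $c,C$ may depend on all fixed parameters. We write $\|\cdot\|$ for operator norms, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\circ$ for the entrywise product. The derivative in the direction of a matrix $M$ is $\partial_M$, and $\partial_\tau=\partial_{B_\tau}$. "With high probability" means with probability at least $1-N^{-D}$ for every fixed $D$. For variables bounded by $N^C$, estimates with $\prec$ pass to expectations.

## 2. Strategy of proof

### 2.1. The complete complex

Put $h_\tau=(\xi_\tau-p)/q$ and $w=\mathbb Eh_\tau^2=1/(d(n-d))$. Then
$$N^c\le q\le Cn^{1/2}\le CN^{1/4},\qquad w\le q^{-2},\qquad w\,\#\{\text{cells}\}=\frac N{d(d+1)}. \tag{2.1}$$

The upper Laplacian of the complete complex is $\sum_\tau b_\tau b_\tau^*=n(I-\Pi)$, where $\Pi$ is the orthogonal projection onto the coboundaries [12]. In particular $\Pi_{xx}=d/n$, and
$$H=f\Pi+\mathring H,\qquad \mathring H=\sum_\tau h_\tau B_\tau,\qquad f=\frac{np}q\ge\frac qd. \tag{2.2}$$
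Moreover,
$$P_\tau\le B_\tau^2=P_\tau+(d-1)b_\tau b_\tau^*\le d^2P_\tau. \tag{2.3}$$

We shall use the weights
$$\Omega(x_1,\dots,x_k)=w\,\#\{\tau:\ x_1,\dots,x_k\subset\tau\}.$$
We have $\Omega(x)=1/d$. For $k\ge2$, summing over one argument gives $d+1$ times the weight of the remaining ones.

Two distinct faces lie in at most one common cell. Hence the matrix $\Omega_{xy}=\Omega(x,y)$ equals $d^{-1}I+S$, where $S_{xy}\in\{0,w\}$. The matrix $S$ is the transition matrix of the simple random walk on the Johnson graph. Its eigenvalues are $w((d-i)(n-d-i)-i)$ for $0\le i\le d$ [6, Section 9.1]. Thus $1$ is a simple eigenvalue, and all others lie in $[-1/2,\,1-1/d]$.

### 2.2. Two dynamics

Fix $|E|\le2-\kappa$. Let $W(s)$ be a matrix Brownian motion, independent of $H$, such that $W(1)$ is a GOE matrix. Define
$$H(s)=H+W(s)-\tfrac12sE.$$
The generator of this process is
$$LF=\tfrac12\big(\mathbb E_W\partial_W^2F-E\,\partial_IF\big).$$

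The second process replaces each $h_\tau$, at rate one, by an independent copy $h'_\tau$. For a deterministic matrix $V$, its generator acts on functions of $H+V$ by
$$QF=\sum_\tau\mathbb E_{h'_\tau}\Big[F\big(H+V+(h_\tau'-h_\tau)B_\tau\big)-F(H+V)\Big].$$
Resampling preserves the law of the complex, so $\mathbb E\,QF=0$.

### 2.3. Outline of the proof of Theorem 1.1

A *local observable* is a function
$$F(M)=\prod_{i=1}^k\operatorname{Tr}\varphi_i\big(N\varrho(E)(M-E)\big)$$
with fixed $\varphi_i\in C_c^\infty(\mathbb R)$. Set $s_*=q^{1/200}/N$. The following two propositions are proved in Section 6. Both hold uniformly in $E$.

**Proposition 2.1.** *Every local observable satisfies $\mathbb EF(H(s_*))=\mathbb EF(H)+o(1)$.*

**Proposition 2.2.** *Every local observable satisfies $\mathbb EF(H(s_*))=\mathbb E\prod_i\operatorname{Tr}\varphi_i(N\varrho(0)W)+o(1)$.*

*Proof of Theorem 1.1.* If $\phi$ is a product of smooth functions of one variable, inclusion–exclusion writes the sum over distinct indices as a linear combination of local observables. The two propositions then give the claim.

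A general $\phi$ is a uniform limit of linear combinations of such products, all supported in a fixed cube. The approximation error is dominated by a small multiple of one nonnegative product, whose expectation is bounded. ∎

## 3. Resampling and short-time comparison

The difference of the two covariances, divided by $N$, is the tensor
$$\Xi_{x_1x_2x_3x_4}=\frac wN\sum_\tau(B_\tau)_{x_1x_2}(B_\tau)_{x_3x_4}-\frac{\delta_{x_1x_3}\delta_{x_2x_4}+\delta_{x_1x_4}\delta_{x_2x_3}}{N^2}.$$
We use the same letter for the associated differential operator,
$$\Xi F=\frac1N\Big(w\sum_\tau\partial_\tau^2F-\mathbb E_W\partial_W^2F\Big).$$

**Proposition 3.1.** *Let $F$ be smooth and $V$ deterministic. With all functions evaluated at $H+V$,*
$$2\,\mathbb ELF=\mathbb E\,\partial_{\mathring H-E}F-N\,\mathbb E\,\Xi F+O\Big(\frac Nq\Big)\max_\tau\mathbb E\sup_{|h|\le1/q}\big|\partial_\tau^3F(H+V+hB_\tau)\big|.$$

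*Proof.* Let $R_\tau$ be the supremum of $|\partial_\tau^3F|$ as $h_\tau$ ranges over the interval between its two values. This interval has length $1/q$ and contains $0$, and $R_\tau$ is independent of $h_\tau$. Since $\mathbb E|h'_\tau-h_\tau|^3\le2w/q$, Taylor's formula gives
$$0=\mathbb EQF=\sum_\tau\Big(\mathbb E\big[-h_\tau\partial_\tau F+\tfrac12(w+h_\tau^2)\partial_\tau^2F\big]+O(w/q)\,\mathbb ER_\tau\Big).$$
Expanding $\partial_\tau^2F$ around $h_\tau=0$ shows that $\mathbb E[(h_\tau^2-w)\partial_\tau^2F]=O(w/q)\,\mathbb ER_\tau$. By (2.1), the expectations of $w\sum_\tau\partial_\tau^2F$ and $\partial_{\mathring H}F$ therefore agree up to the stated error. Now insert the definitions of $L$ and $\Xi$. ∎

**Lemma 3.2.** *The sum of $|\Xi_{x_1x_2x_3x_4}|$ over any three indices is $O(1/N)$. In particular $\sum|\Xi_{x_1x_2x_3x_4}|\le C$. Each of the three contractions of $\Xi$ with two identity matrices is $O(1/N)$.*

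*Proof.* The first claim follows from $\Omega(x)=1/d$. For the last, use $\operatorname{Tr}B_\tau=0$ and $w\sum_\tau\operatorname{Tr}B_\tau^2=N$. The three contractions equal $-2/N$, $-1/N$ and $-1/N$. ∎

## 4. The local semicircle law

In Sections 4 and 5, $V$ is a deterministic real symmetric matrix with $\|V\|\le1/q$, and $z$ is as in Theorem 1.2. All estimates are uniform in $V$ and $z$. We write $m=m(z)$, so that $m^{-1}=-z-m$, $|m|\le1$ and $\operatorname{Im}m\ge c$.

We use the matrix Freedman inequality [25]. Let $\mathcal M$ be a martingale of $D\times D$ matrices that starts at $0$ and has jumps of norm at most $b$. If both of its predictable quadratic variations have norm at most $\sigma^2$, then
$$\mathbb P\big(\sup_t\|\mathcal M_t\|\ge r\big)\le2D\exp\Big(-\frac{r^2}{2\sigma^2+2br/3}\Big). \tag{4.1}$$
This is stated in discrete time in [25]. Our processes have finitely many jumps, occurring at bounded rates, so it extends to them by discretizing time.

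### 4.1. The flow

Let $a$ be the less likely value of $h_\tau$ (either value if $p=1/2$). Then $a^2\ge w$, and the other value is $-w/a$. Give each cell an independent clock that rings at most once, with rate $w/(a^2+tw)$ at time $t\in[0,1]$. Put $h_\tau(t)=-tw/a$ before the ring and $h_\tau(t)=a$ afterwards. This is a martingale, and $h_\tau(1)$ has the law of $h_\tau$. Its jump $j=a+tw/a$ satisfies $\sqrt w\le|j|\le1/q$.

Let $r_\tau$ be the current rate of the clock, which is zero after the ring. Let $\mathcal N_\tau$ be its compensated counting process. The variance rate $w_\tau=r_\tau j^2$ satisfies
$$w_\tau(0)=w,\qquad w_\tau\le2w,\qquad \mathrm dw_\tau=-w_\tau\,\mathrm d\mathcal N_\tau.$$
Define
$$\mathcal S_t(M)=\sum_\tau w_\tau B_\tau MB_\tau,\qquad S_t=\sum_\tau w_\tau B_\tau\circ B_\tau.$$
The martingale $S_t-S$ has jumps and quadratic variation of norm $O(w)$, and so do its row sums. By (4.1),
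$$\sup_t\delta_t\prec\frac1q,\qquad\text{where}\quad\delta_t=\|S_t-S\|+\|S_t\mathbf 1-\mathbf 1\|_\infty. \tag{4.2}$$

We follow the complex symmetric matrix
$$G=G_t=\Big(f\Pi+V+\sum_\tau h_\tau(t)B_\tau-z-(1-t)m\,\mathcal S_t(I)\Big)^{-1},$$
which equals $(H+V-z)^{-1}$ at $t=1$. Put
$$u=u_t=|m|^{-2}-t,\qquad\Gamma=\frac{\operatorname{Im}G}{\operatorname{Im}m},\qquad Z=G-mI,\qquad\Lambda=\max_{x,y}|Z_{xy}|.$$
Then $u_1=\eta/\operatorname{Im}m$, and the Ward identity reads
$$\Gamma=G\Theta G^*=G^*\Theta G,\qquad\Theta=u_1+(1-t)\mathcal S_t(I). \tag{4.3}$$

When $\tau$ rings, $G^{-1}$ jumps by $\Delta_\tau=jB_\tau+(1-t)mw_\tau B_\tau^2$. Moreover, $\mathrm d(G^{-1})=\sum_\tau\Delta_\tau\mathrm d\mathcal N_\tau+m\mathcal S_t(I)\,\mathrm dt$. With $\tilde\Delta_\tau=\Delta_\tau(I+G\Delta_\tau)^{-1}$, it follows that
$$\mathrm dG=-\sum_\tau G\tilde\Delta_\tau G\,\mathrm d\mathcal N_\tau+G\mathcal EG\,\mathrm dt,\qquad\mathcal E=\sum_\tau r_\tau\Delta_\tau G\tilde\Delta_\tau-m\mathcal S_t(I). \tag{4.4}$$
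For any process $Y$, we denote by $\mathcal DY$ its drift multiplied by $u$. This is the drift with respect to the measure $\mathrm dt/u$, whose total mass is $O(\log N)$.

### 4.2. Products of two resolvents

The following operators act on $N\times N$ matrices, equipped with the Hilbert–Schmidt norm. Let $\mathsf D$ be entrywise multiplication by $\Omega_{xy}^{1/2}$. Since $\|\mathsf DM\|_2^2=w\sum_\tau\|P_\tau MP_\tau\|_2^2$, we can write
$$\mathcal S_t=\mathsf D\mathsf J\mathsf D,$$
where $\mathsf J=\mathsf J_t$ is real symmetric and $\|\mathsf J\|\le C$. Let $\mathcal S^\circ$ act as $S$ on diagonal matrices and as zero on off-diagonal ones. Let $e=N^{-1/2}I$.

Write $G^+=G$ and $G^-=\bar G=G^*$, and define $m^\pm$ likewise. For a pair of signs $\sigma,\sigma'$ set
$$\mathbf G=G^\sigma\otimes G^{\sigma'},\qquad\mathcal U=u\big((m^\sigma m^{\sigma'})^{-1}-t\mathcal S^\circ\big)^{-1},$$
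$$\mathcal T=u\,\mathsf D\mathbf G\mathsf D,\qquad\mathcal K=\mathsf D\,\mathcal U\mathsf D,\qquad\mathcal R=\mathcal T-\mathcal K.$$
All these operators equal their transposes. The spectral gap of $S$ and the bound $\operatorname{Im}m\ge c$ give
$$\mathcal U=\mathbf 1_{\sigma\ne\sigma'}\,ee^*+O(u), \tag{4.5}$$
and $\mathcal Ue=e$ if $\sigma\ne\sigma'$.

For $\sigma\ne\sigma'$, the identity (4.3) can be rewritten as
$$u\,\mathbf G\mathcal S_te=N^{-1/2}\Gamma+u_1\mathbf G\mathsf De',\qquad e'=\mathsf J\mathsf De-\sqrt d\,e. \tag{4.6}$$
Here $\|e'\|_2\le C$ and $\mathsf De'=\mathcal S_te-e$.

**Proposition 4.1.** *Let $t_*\in[0,1]$ and $\theta=q^{-1}+(Nu_{t_*})^{-1/2}$. Then, for all choices of signs,*
$$\sup_{t\le t_*}\Lambda_t\prec\theta,\qquad\sup_{t\le t_*}\|\mathcal R_t\|\prec\theta^{1/2}.$$

*Proof of Theorem 1.2.* The case $t_*=1$ gives (1.2), for $H+V$ as well as for $H$. A net argument makes the bound simultaneous in $z$. For an eigenpair $(\lambda,\mathbf v)$, use $|\mathbf v_x|^2\le\eta\operatorname{Im}(H-\lambda-\mathrm i\eta)^{-1}_{xx}$ with $\eta=N^{-1+\varepsilon}$. ∎

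For $1/q\le\nu\le1/2$, call a time *$\nu$-good* if $\delta_t\le\nu$, $\Lambda_t\le\nu$, and $\|\mathcal R_t\|\le\nu^{1/2}$ for all signs.

**Lemma 4.2.** *At a $\nu$-good time the following hold.*

1. *Both $uGG^*$ and $uG^*G$ lie between $c\Gamma$ and $C\Gamma$. Moreover, $\|G\|\le C/u$ and $u\sum_y|G_{xy}|^2\le C$.*
2. *The matrix $\tilde\Delta_\tau$ is supported on the faces of $\tau$ and equals $j(B_\tau+O(1/q))$. Moreover,*
$$|\mathcal E_{xy}|\le Cw\sum_{\tau\supset x,y}\Big(\frac1q+\max_{x',y'\subset\tau}|Z_{x'y'}|\Big)\le C\nu\,\Omega_{xy}.$$
3. *We have $\|\mathcal T\|\le C$, $\|\mathbf G\mathsf D\|^2\le Cu^{-3}$ and $\|\mathcal S_t-\mathcal S^\circ\|\le C\nu$.*

*Proof.* By (2.3) and the bound on the row sums of $S_t$, we have $cu\le\Theta\le Cu$. This gives (1).

Since $w\le j^2$, we have $\Delta_\tau=j(B_\tau+O(1/q))$. The block $P_\tau GP_\tau$ is bounded, so the same holds for $\tilde\Delta_\tau$. Hence the contribution of $\tau$ to $\mathcal E$ is $w_\tau(B_\tau ZB_\tau+O(1/q))$, which gives (2).

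For a symmetric matrix $M$, let $|M|_{\rm r}$ be the largest Euclidean norm of a row. By Cauchy–Schwarz and $\sum_y\Omega_{xy}\le2$,
$$\|\mathsf D(M_1\otimes M_2)\mathsf D\|\le2|M_1|_{\rm r}|M_2|_{\rm r}. \tag{4.7}$$
Since $|G|_{\rm r}+|\Gamma|_{\rm r}\le Cu^{-1/2}$, we obtain $\|\mathcal T\|\le C$ and
$$\|\mathbf G\mathsf D\|^2\le Cu^{-2}\|\mathsf D(\Gamma\otimes\Gamma)\mathsf D\|\le Cu^{-3}.$$
Finally, the compression of $\mathcal S_t=\mathsf D\mathsf J\mathsf D$ to diagonal matrices is $S_t$, while $\mathsf D$ has norm $\sqrt w\le\nu$ on off-diagonal matrices. ∎

We shall also use the abbreviation
$$g_x(\tau)=\max_{y\subset\tau}|G_{xy}|\le\mathbf 1_{x\subset\tau}+\Lambda.$$

### 4.3. Proof of Proposition 4.1

Take $\nu=\theta^{1/2}\le N^{-c}$. Let $T$ be the infimum of the times that are not $\nu$-good, capped at $t_*$. We prove the two bounds on $[0,T]$. Together with (4.2) and right-continuity, they imply that $T=t_*$ with high probability.

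By (2.3), $\mathcal S_0(I)=d^{-1}\Pi+\frac{n-1}{n-d}(I-\Pi)$. Hence $G_0=m+m'\Pi+O(1/q)$ in operator norm, with $|m'|\le C$. Since $|\Pi|_{\rm r}^2=d/n$, we get from (4.7) that
$$\Lambda_0+\|\mathcal R_0\|\le C/q.$$

**Step 1: the drift of $\mathcal R$.** By Lemma 4.2, $|G\mathcal EG|_{\rm r}\le C\nu u^{-3/2}$ and
$$\sum_\tau r_\tau\tilde\Delta_\tau\otimes\tilde\Delta_\tau=\mathsf D\big(\mathsf J+O(1/q)\big)\mathsf D.$$
The latter also holds if either factor is conjugated. Thus (4.4) and (4.7) give
$$\mathcal D\mathcal T=-\mathcal T+\mathcal T\mathsf J\mathcal T+O(\nu).$$
The operator $\mathcal K$ satisfies the same equation, because $\mathcal D\mathcal U=-\mathcal U+\mathcal U\mathcal S^\circ\mathcal U$. Subtracting and using $\|\mathcal R\|^2\le\nu$, we find
$$\mathcal D\mathcal R=-\mathcal R+\mathcal R\mathsf J\mathcal K+(\mathcal R\mathsf J\mathcal K)^{\mathsf T}+O(\nu).$$

If $\sigma=\sigma'$ then $\|\mathcal K\|\le Cu$. If $\sigma\ne\sigma'$, we must also control the rank-one term in (4.5). We have $\mathcal K\mathsf J\mathsf De=\mathsf De+O(\nu)$ and $\mathcal Ke'=O(\nu)$. By (4.6),
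$$\mathcal T\mathsf J\mathsf De=N^{-1/2}\mathsf D\Gamma+\frac{u_1}u\mathcal Te'=\mathsf De+O\Big(\nu+\frac{u_1}u\|\mathcal R\|\Big).$$
In both cases, therefore,
$$\mathcal D\mathcal R=-\mathcal R+O\big(\nu+(u+u_1/u)\|\mathcal R\|\big). \tag{4.8}$$

**Step 2: the martingale part $\mathcal M$ of $\mathcal R$.** Its jumps are $O(1/q)$ by (4.7). Let $\|M\|_2=1$ and $Y=\mathbf G\mathsf DM$. Up to complex conjugation of factors, the jump at $\tau$ maps $M$ to
$$u\,\mathsf D\big(-G\tilde\Delta_\tau Y-Y\tilde\Delta_\tau G+G\tilde\Delta_\tau Y\tilde\Delta_\tau G\big).$$
We have $(G\tilde\Delta_\tau)_{xy}=j\big(m(B_\tau)_{xy}+O(\nu)\big)\mathbf 1_{y\subset\tau}$. Hence
$$\sum_\tau r_\tau|(G\tilde\Delta_\tau)_{xy}|^2\le C(S_{xy}+\nu^2)\le C\nu^2.$$
The first two terms of the jump thus contribute at most $Cu^2\nu^2\|Y\|_2^2\le C\nu^2/u$ to the rate of the quadratic variation.

The $(x,y)$ entry of $G\til\Delta_\tau Y\tilde\Delta_\tau G$ is at most $Cj^2g_x(\tau)\|P_\tau YP_\tau\|_2$. So the third term contributes at most $Cuq^{-2}\|\mathsf DY\|_2^2\le Cq^{-2}/u$.

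Since $\mathcal M=\mathcal M^{\mathsf T}$, both quadratic variations are $O(\nu^2\log N)$, and (4.1) gives $\sup_{t\le T}\|\mathcal M_t\|\prec\nu$. We now apply Grönwall's inequality to $\|\mathcal R-\mathcal M\|$, using (4.8) and $\int_0^1(u+u_1/u)\,\mathrm dt/u\le C$. This yields
$$\sup_{t\le T}\|\mathcal R_t\|\prec\nu.$$

**Step 3: the entries of $G$.** Fix an integer $k\ge2$. Put
$$U_{xy}=|Z_{xy}|^2,\qquad\rho_{xy}=(U_{xy}+\theta^2)^{1/2},\qquad\lambda=u+\nu^{1/2}.$$
We use the weighted norms
$$\|M\|_{l,\Omega}^l=\sum_{x,y}\Omega_{xy}|M_{xy}|^l,\qquad\|M\|_{l,u}^l=u\sum_{x,y}|M_{xy}|^l,$$
and follow the two quantities
$$F_1=\|\rho\|_{2k,\Omega}^{2k},\qquad F_2=\|\rho\|_{2k+2,u}^{2k+2}.$$
The jumps of $Z_{xy}$ are $O(1/q)=O(\theta)$. So for fixed $l\ge2$ and $t<T$, Taylor's formula gives
$$\mathcal D\rho_{xy}^l\le C\big(\rho_{xy}^{l-1}|\beta_{xy}|+\rho_{xy}^{l-2}\Sigma_{xy}\big), \tag{4.9}$$
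where $\beta=uG\mathcal EG$ and $\Sigma_{xy}=u\sum_\tau r_\tau|(G\tilde\Delta_\tau G)_{xy}|^2$.

*The term $\beta$.* By Lemma 4.2(2) and Jensen's inequality, $\mathcal E=\Omega\circ M$ with $\|M\|_{l,\Omega}\le C\|\rho\|_{l,\Omega}$. Consider the linear map $M\mapsto uG(\Omega\circ M)G$.

- It has norm $O(1)$ for the maximum norm, by Lemma 4.2(1).
- It has norm $O(\lambda)$ for $\|\cdot\|_{2,\Omega}$, because $\|\mathcal T\|\le C\lambda$ for equal signs.
- It has norm $O(1)$ from $\|\cdot\|_{2,\Omega}$ to $\|\cdot\|_{2,u}$, by Lemma 4.2(3).

The Riesz–Thorin theorem gives
$$\|\beta\|_{2k,\Omega}\le C\lambda^{1/k}\|\rho\|_{2k,\Omega},\qquad\|\beta\|_{2k+2,u}^{2k+2}\le C\|\rho\|_{2k+2,\Omega}^{2k+2}\le C\nu^2F_1. \tag{4.10}$$

*The term $\Sigma$.* Insert $G=m+Z$ and use $\sum_\tau r_\tau|(\tilde\Delta_\tau)_{xy}|^2\le C(w+q^{-2})$. This gives the entrywise bound
$$\Sigma_{xy}\le Cu\big(\theta^2+(\Omega U+U\Omega+U\Omega U)_{xy}\big). \tag{4.11}$$

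Compress $\mathcal T$, with opposite signs, to diagonal matrices. By (4.5), the matrix $uU-N^{-1}\mathbf 1\mathbf 1^*$ then has norm $O(\lambda)$ on $\ell^2$. Its norm on $\ell^\infty$ is $O(1)$, so its norm on $\ell^{k+1}$ is $O(\lambda^{2/(k+1)})=O(\lambda^{1/k})$. The entries of $N^{-1}\mathbf 1\mathbf 1^*\Omega U$ are at most $C/(Nu)\le C\theta^2u_{t_*}/u$. Working column by column in (4.11), we obtain
$$\|\Sigma\|_{k+1,u}\le C\big(\lambda^{1/k}+u_{t_*}/u\big)\|\rho\|_{2k+2,u}^2. \tag{4.12}$$

For the other norm, note that $(\Omega^2)_{xy}\le C(\Omega_{xy}+\theta^2)$. By Jensen's inequality,
$$\|\Omega U\|_{k,\Omega}^k\le C(F_1+F_2/u).$$
Next, $u(U\Omega U)_{xy}\le C(J_x+J_y)$ with $J_x=u\sum_yU_{xy}^2$. Since $u\sum_yU_{xy}\le C$, Hölder's inequality gives $\sum_xJ_x^k\le CF_2$. Therefore
$$\|\Sigma\|_{k,\Omega}^k\le C(u^kF_1+F_2). \tag{4.13}$$

*Conclusion.* Combining (4.9), (4.10), (4.12) and (4.13) with Hölder's inequality, we get
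$$\mathcal DF_1\le C\lambda^{1/k}F_1+CF_1^{1-1/k}F_2^{1/k},$$
$$\mathcal DF_2\le-F_2+C\big(\lambda^{1/k}+u_{t_*}/u\big)F_2+C\nu^{1/(k+1)}(F_1+F_2).$$
The term $-F_2$ comes from the factor $u$ in the definition of $F_2$.

By Young's inequality, $CF_1^{1-1/k}F_2^{1/k}\le F_1/\log N+\ell F_2$ with $\ell=C(\log N)^{k-1}$. Hence
$$\mathcal D(F_1+\ell F_2)\le\epsilon_t\,(F_1+\ell F_2),$$
where $\epsilon_t\ge0$ is deterministic and $\int_0^{t_*}\epsilon_t\,\mathrm dt/u\le C$. The initial value of $F_1+\ell F_2$ is at most $C\ell N^2\theta^{2k}$. The maximal inequality for nonnegative supermartingales now shows that
$$\sup_{t\le T}u_t\Lambda_t^{2k+2}\le N^{D+3}\theta^{2k}$$
with probability at least $1-N^{-D}$. Since $u_t\theta^2\ge1/N$ and $k$ is arbitrary, $\sup_{t\le T}\Lambda_t\prec\theta$. ∎

## 5. Fourth moments of eigenvectors

We regard $\Xi$ as a vector in $(\mathbb C^N)^{\otimes4}$, and call the four tensor factors *legs*.

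**Proposition 5.1.** *Let $z=E+\mathrm iq^{1/50}/N$ and $\Gamma_1=\operatorname{Im}(H+V-z)^{-1}/\operatorname{Im}m$. For large $n$,*
$$\mathbb E\langle\Xi,\Gamma_1^{\otimes4}\,\Xi\rangle\le q^{-1/4}.$$

The local law at $z$ only gives a bound of order $(N\eta)^{-2}$, which is not enough for Section 6. We therefore apply the local law at an earlier time of the flow, and show that the resulting bound persists.

Put $K=K_t=Nu_t$, and define $t_0$ by $K_{t_0}=q$. By (2.1), on $[t_0,1]$ we have
$$N^c\le K\le q,\qquad u\le CK^{-3}. \tag{5.1}$$
Apply Proposition 4.1 at $O(\log N)$ times $t_*$ for which the values $u_{t_*}$ are dyadically spaced. With (4.2), this shows that with high probability every $t\in[t_0,1]$ is $K_t^{-1/3}$-good.

### 5.1. Patterns

A *pattern* $\pi$ is a partition of the legs into blocks, each of which has one of three types.

- A *free* block is a single leg.
- A *pinned* block $\mathfrak b$ has at least two legs, and a sign $\sigma_i$ for each leg. We associate with it the map $\Psi_{\mathfrak b}=(u\Omega)^{1/2}\bigotimes_{i\in\mathfrak b}G^{\sigma_i}$. Here $\Omega$ multiplies the coordinate $\mathbf x=(x_i)_{i\in\mathfrak b}$ by $\Omega(\mathbf x)$. For a pair of legs, $\Psi_{\mathfrak b}=\sqrt u\,\mathsf D\mathbf G$.
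- A *traced* block $\mathfrak b$ has two legs. We associate with it the functional $\Psi_{\mathfrak b}M=K^{-1/3}\sum_{x,y}\Gamma_{xy}M_{xy}$.

Let $\Psi$ apply these maps to the pinned and traced blocks, and let $\Gamma_{\rm free}$ apply $\Gamma$ to every free leg. Define
$$X_\pi=\langle\Psi\Xi,\Gamma_{\rm free}\Psi\Xi\rangle\ge0,\qquad X=\sum_\pi X_\pi.$$
Let $\operatorname{pin}(\pi)$ and $\operatorname{tr}(\pi)$ be the numbers of pinned and traced blocks.

Pinning a single leg would give the form $ud^{-1}(G^\sigma)^*G^\sigma$, which is at most $C\Gamma$ at good times. In upper bounds we may therefore treat a single pinned leg as free.

**Lemma 5.2.** *At time $t_0$ we have $X\prec K^{-5/3}$.*

**Lemma 5.3.** *At a $K^{-1/3}$-good time $t\ge t_0$,*
$$\mathcal DX_\pi\le\Big(\frac23\operatorname{tr}(\pi)-\operatorname{pin}(\pi)\Big)X_\pi+C_0\sum_{\pi':\,\operatorname{pin}(\pi')=\operatorname{pin}(\pi)+1}X_{\pi'}+C\Big(K^{-1/6}+\frac{u_1}u\Big)X,$$
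*where $C_0\ge1$ is a constant.*

*Proof of Proposition 5.1.* Let $C_1$ be $C_0$ times the number of patterns, and put
$$\Phi=K^{4/3}\sum_\pi C_1^{\operatorname{pin}(\pi)}X_\pi.$$
The prefactor contributes $-\frac43\Phi$ to $\mathcal D\Phi$. This absorbs the terms $\frac23\operatorname{tr}(\pi)X_\pi$, since $\operatorname{tr}(\pi)\le2$. By the choice of $C_1$, the terms $-\operatorname{pin}(\pi')X_{\pi'}$ absorb all terms with coefficient $C_0$. So at good times
$$\mathcal D\Phi\le C(K^{-1/6}+u_1/u)\Phi.$$
The integral of $K^{-1/6}+u_1/u$ against $\mathrm dt/u$ is bounded.

Stop the process at the first time after $t_0$ that is not good. With high probability no such time occurs, and $\Phi\le N^C$ always. Hence
$$\mathbb E\Phi_1\le C\,\mathbb E\Phi_{t_0}+N^{-1}\le N^{o(1)}q^{-1/3}$$
by Lemma 5.2. The pattern with four free legs gives the claim. ∎

### 5.2. Proofs of Lemmas 5.2 and 5.3

*Proof of Lemma 5.2.* At time $t_0$ we have $\Lambda\prec K^{-1/2}$. If $\pi$ has two traced blocks, Lemma 3.2 and $\Gamma_{xy}=\delta_{xy}+O(\Lambda)$ give $X_\pi\prec K^{-4/3}K^{-1}$.

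Otherwise, write $X_\pi=\sum_{\mathbf a,\mathbf a'}\Xi_{\mathbf a}\Xi_{\mathbf a'}\mathsf W_{\mathbf a\mathbf a'}$, where the kernel $\mathsf W$ is a product over the blocks. We bound each factor.

- A traced block contributes $O(K^{-2/3})$.
- A free leg $i$ contributes at most $\delta_{a_ia_i'}+C\Lambda$.
- A pinned block contributes at most
$$\max_{\mathbf a}\ u\sum_{\mathbf x}\Omega(\mathbf x)\prod_{i\in\mathfrak b}|G_{x_ia_i}|^2\le C\big(u+\Lambda^{2|\mathfrak b|-2}\big)\prec K^{-|\mathfrak b|/2}.$$
Here $Cu$ accounts for the terms in which $x_i=a_i$ for some $i$, and we used (5.1).

By Lemma 3.2, the pairs $(\mathbf a,\mathbf a')$ with $a_i=a_i'$ for some $i$ have total weight $O(1/N)=O(K^{-4})$. For all other pairs, each untraced leg contributes $K^{-1/2}$, so that $|\mathsf W_{\mathbf a\mathbf a'}|\prec K^{-5/3}$. ∎

*Proof of Lemma 5.3.* The explicit powers of $u$ and $K$ in $X_\pi$ produce the first term of the estimate.

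We call the remaining time-dependent factors of $X_\pi$ *slots*. Each pinned leg gives a *left* and a *right* slot $G^\pm$, one on each side of the inner product. Each traced block gives a left and a right slot $\Gamma$. Each free leg gives one *middle* slot $\Gamma$. By the product rule, it remains to estimate the drifts of single slots, and the compensators of simultaneous jumps of two or more slots.

**Drifts of single slots.** By Lemma 4.2, $|\mathcal E_{xy}|\le CK^{-1/3}\Omega_{xy}$, and so $\|\mathcal E\|\le CK^{-1/3}$. For any vector $\mathbf v$ and matrix $M$, it follows that
$$u|\langle\mathbf v,G\mathcal EG\mathbf v\rangle|\le CK^{-1/3}\langle\mathbf v,\Gamma\mathbf v\rangle,$$
$$|u(G\mathcal EG\mathbf v)_x|^2\le CK^{-2/3}\langle\mathbf v,\Gamma\mathbf v\rangle,$$
$$K^{-1/3}u\Big|\sum_{x,y}\mathcal E_{xy}(GMG)_{xy}\Big|\le CK^{-1/6}\big\|\sqrt u\,\mathsf D(GMG)\big\|_2.$$
These inequalities remain valid for Hilbert-space-valued entries, and after complex conjugation. They handle middle, pinned and traced slots respectively. The second turns a pinned leg into a free one, and the third turns a traced block into a pinned one. The total contribution is $O(K^{-1/6}X)$.

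**Simultaneous jumps.** Fix a set $\mathcal A$ of at least two slots. Consider the term in which exactly these slots are replaced by their jumps at $\tau$.

Say that a leg is *moved on the left* if it belongs to a left or middle slot of $\mathcal A$, and define *moved on the right* similarly. The jump of $G$ is $-G\tilde\Delta_\tau G$, and the jump of $\Gamma$ is a linear combination of this matrix and its conjugate. So a moved leg of $\Xi$ is multiplied by some $G^\pm$ and evaluated at a face of $\tau$. Each slot $i\in\mathcal A$ also produces a coefficient $O(|j|g_i)$, where

- $g_i=g_{x_i}(\tau)$ for a pinned slot with coordinate $x_i$;
- $g_i=K^{-1/3}$ for a traced slot;
- $g_i=1$ for a middle slot.

Let $\mathbf x$ collect the coordinates of the pinned legs of $\pi$, and abbreviate
$$\int\ =\ uw\sum_\tau\sum_{\mathbf x}\prod_{\mathfrak b\text{ pinned}}u\,\Omega(\mathbf x_{\mathfrak b}).$$
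Define $Y_L(\tau,\mathbf x)\ge0$ from $\Xi$ as follows. Apply $G^\pm$ to each leg moved on the left, and evaluate it at a face of $\tau$. Apply $G^{\sigma_i}$ to each other pinned leg, and evaluate it at $x_i$. Apply $\Psi_{\mathfrak b}$ to the other traced blocks and $\Gamma^{1/2}$ to the other free legs. Then $Y_L^2$ is the squared norm of the result, summed over the choices of faces and signs for the moved legs. Define $Y_R$ in the same way.

Since $r_\tau|j|^{|\mathcal A|}\le2wq^{2-|\mathcal A|}$, the contribution of $\mathcal A$ to $\mathcal DX_\pi$ is at most
$$Cq^{2-|\mathcal A|}\int Y_LY_R\prod_{i\in\mathcal A}g_i. \tag{5.2}$$

We need three estimates. First, suppose that some leg is moved on the right. Let $g$ be a possibly empty product of factors $g_i$, containing at least one factor from each pinned block all of whose legs are moved on the right. Then
$$\int g^2\,Y_R^2\le CX, \tag{5.3}$$
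and the same holds on the left. To see this, sum over the coordinates $x_i$ of the moved legs. If a block keeps an unmoved leg, this replaces its weight by a bounded multiple of the weight of the remaining legs. If it keeps none, the block disappears, because $u\sum_xg_x(\tau)^2\le C$. Finally, $uw\sum_\tau$ makes the moved legs into a new pinned block.

Second, by Lemma 4.2(1) and (5.1),
$$uw\sum_\tau g_x(\tau)^2\le C,\qquad uw\sum_\tau g_i^2g_{i'}^2\le CK^{-1/3} \tag{5.4}$$
for any two slots $i,i'$ that are not middle slots. The worst case is that of two traced slots, where we use $uw\sum_\tau1\le K$.

Third, since distinct faces share at most one cell,
$$w\sum_{\tau\supset y}g_x(\tau)^2\le C\big(\delta_{xy}+K^{-2/3}\big). \tag{5.5}$$

*Case 1: some leg is moved on each side.* By Cauchy–Schwarz and (5.3), the expression (5.2) is $O(q^{2-|\mathcal A|}X)$. This suffices if $|\mathcal A|\ge3$. If $\mathcal A$ contains a traced slot, we gain its factor $K^{-1/3}$, which (5.3) does not need. Three possibilities with $|\mathcal A|=2$ remain.

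(a) *Two middle slots.* On both sides, the two free legs become a pinned pair and nothing else changes. This gives the term with coefficient $C_0$.

(b) *A middle slot and a pinned slot $i$, say on the right.* We have $\int Y_R^2\le CX$ by (5.3). On the left only the free leg is moved, to a face $y\subset\tau$. By (5.5),
$$\int g_i^2\,Y_L^2\le C(u+K^{-2/3})X.$$
Indeed, the term $K^{-2/3}$ in (5.5) leads back to $X_\pi$. The term $\delta_{x_iy}$ adjoins the free leg to the block of $i$, and leaves a spare factor $u$.

(c) *A pinned slot on each side.* If $i$ is the right slot, (5.5) gives
$$\int g_i^2\,Y_R^2\le C(u+K^{-2/3})X.$$
This time $\delta_{x_iy}$ leads to $uX_\pi$, and $K^{-2/3}$ leads to the pattern in which the leg is free. The left side is treated identically.

Thus (b) and (c) contribute $O(K^{-1/3}X)$.

*Case 2: no leg is moved on one side, say the left.* Now $Y_L$ does not depend on $\tau$, and $\mathcal A$ consists of right slots.

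If no pinned block has all its legs moved, attach all the factors $g_i$ to $Y_L$ in Cauchy–Schwarz. By (5.3) and (5.4), the contribution is $O(K^{-1/6}X)$.

Otherwise, attach one factor from each such block to $Y_R$, and all other factors to $Y_L$. The latter include a pinned factor. So (5.3) and (5.4) give $O(q^{2-|\mathcal A|}X)$, which suffices if $|\mathcal A|\ge3$.

The only remaining possibility is that $\mathcal A$ consists of the two right slots of a pinned pair $\mathfrak b$. Here we use the exact expression instead of (5.2). After summation over $\tau$, the map $\Psi_{\mathfrak b}$ on the right is replaced by
$$\mathcal T\big(\mathsf J+O(1/q)\big)\Psi_{\mathfrak b}.$$
By (4.5) and goodness, $\mathcal T=\mathbf 1_{\sigma\ne\sigma'}\mathsf De(\mathsf De)^*+O(K^{-1/6})$. For $\sigma\ne\sigma'$, the transpose of (4.6) gives
$$(\mathsf De)^*\mathsf J\Psi_{\mathfrak b}M=K^{-1/2}\sum_{x,y}\Gamma_{xy}M_{xy}+\frac{u_1}u\langle e',\Psi_{\mathfrak b}M\rangle.$$
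The first term is $K^{-1/6}$ times the functional of a traced block. Hence this last contribution is $O\big((K^{-1/6}+u_1/u)X\big)$. ∎

## 6. Proof of Propositions 2.1 and 2.2

### 6.1. A priori estimates

From now on $G(z)=(H+V-z)^{-1}$, where $V$ is still deterministic with $\|V\|\le1/q$. We consider $z=E+\zeta/N$ with $|\operatorname{Re}\zeta|\le C$ and $\omega=|\operatorname{Im}\zeta|\in(0,1]$. Let $\|M\|_{\max}=\max_{x,y}|M_{xy}|$.

The function $\eta\mapsto\eta\|G(E'+\mathrm i\eta)\|_{\max}$ is nondecreasing, because $|\partial_\eta G_{xy}|\le\|G\|_{\max}/\eta$ (compare [4, Lemma 2.1]). Together with Proposition 4.1 and the Ward identity, this gives, simultaneously in $\zeta$,
$$\|G(z)\|_{\max}+\frac1N\|G(z)^2\|_{\max}+\frac1{N^2}\|G(z)\|_2^2\prec\omega^{-2}. \tag{6.1}$$

The same bound holds simultaneously for all the matrices $H+V+hB_\tau$ with $|h|\le1/q$. Indeed, by the resolvent identity their resolvent entries are bounded at $\eta=N^{-1+\varepsilon}$, and the monotonicity argument applies again.

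### 6.2. Proof of Proposition 2.1

Write $\underline G=N^{-1}\operatorname{Tr}G$. By the Helffer–Sjöstrand formula, each factor of a local observable has the form
$$\int\psi(\zeta)\,\underline G(E+\zeta/N)\,\mathrm d^2\zeta.$$
Here $\psi$ is supported in the region above, and $|\psi|\le C\omega^l$ for any prescribed $l$. We may therefore work with $F=\prod_{i=1}^k\underline G(z_i)$, provided that our bounds are polynomial in the $\omega_i^{-1}$. We estimate the three terms of Proposition 3.1.

**Third derivatives.** These are $\prec\prod_i\omega_i^{-C}$ by (6.1), since $B_\tau$ has boundedly many nonzero entries.

**The first-order term.** We have $\partial_M\underline G=-N^{-1}\operatorname{Tr}MG^2$ and
$$\mathring H-E=(H+V-E)-V-f\Pi.$$
Since $(H+V-E)G^2=G+\zeta G^2/N$, the first summand contributes $\prec\omega^{-2}$. The second contributes at most $\|V\|\|G\|_2^2/N\prec\omega^{-2}N/q$.

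For the third, use the identity $f\Pi G=I+(z-\mathring H-V)G$. By (4.1), $\|\mathring H\|\prec1$. Hence
$$\frac fN|\operatorname{Tr}\Pi G^2|\le\frac fN\|\Pi G\|_2^2\prec\frac{N}{f\omega^2}\le\frac{dN}{q\,\omega^2}.$$
Therefore $|\partial_{\mathring H-E}F|\prec Nq^{-1}\prod_i\omega_i^{-C}$.

**The term $\Xi F$.** We have $\partial_M^2\underline G=2N^{-1}\operatorname{Tr}MG^2MG$. Up to factors $\underline G(z_i)$, the quantity $\Xi F$ is thus a bounded linear combination of contractions $\Xi(M,M')$. In each of them, two legs of $\Xi$ are contracted with $M$ and the other two with $M'$, where $M$ and $M'$ are among the matrices $G(z_i)$ and $G(z_i)^2/N$.

Put $K=q^{1/50}$, $z_*=E+\mathrm iK/N$, and
$$\gamma(\lambda)=\frac{\operatorname{Im}(\lambda-z_*)^{-1}}{\operatorname{Im}m(z_*)},\qquad\mathcal I=\Big[E-\frac{K^2}N,\ E+\frac{K^2}N\Big].$$
Then $\Gamma_1=\gamma(H+V)$. We claim that each such $M$ satisfies
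$$\|M-\chi(H+V)\|_{\max}\prec K^{-1/2}\quad\text{for some function }\chi\text{ with }|\chi|\le CK\omega^{-2}\gamma\,\mathbf 1_{\mathcal I}. \tag{6.2}$$

The matrix $G(z)^2/N$ is given exactly by the function $N^{-1}(\lambda-z)^{-2}$. For $G(z)$ we use
$$\frac{z-z_*}{(\lambda-z)(\lambda-z_*)}+m(z_*)\gamma(\lambda).$$
The error is then $G(z_*)-m(z_*)\Gamma_1$, whose entries are $\prec K^{-1/2}$ by Proposition 4.1. Both functions are bounded by $CK\omega^{-2}\gamma$. Outside $\mathcal I$ they are bounded by
$$C\gamma(\lambda)\le\frac CK\operatorname{Im}\frac1{\lambda-E-\mathrm iK^2/N}.$$
By Cauchy–Schwarz in the spectral decomposition and Proposition 4.1, restricting them to $\mathcal I$ changes each entry by $\prec1/K$. This proves (6.2).

By Lemma 3.2 and (6.1), replacing $M,M'$ by $\chi(H+V),\chi'(H+V)$ changes the contraction by $\prec K^{-1/2}(\omega\omega')^{-2}$.

Let $(\lambda_i,\mathbf v_i)$ be the eigenpairs of $H+V$, with real orthonormal eigenvectors. Put $\Xi_{il}=\Xi(\mathbf v_i\mathbf v_i^*,\mathbf v_l\mathbf v_l^*)$. Then
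$$\sum_{i,l}\Xi_{il}^2\,\gamma(\lambda_i)^2\gamma(\lambda_l)^2\le\langle\Xi,\Gamma_1^{\otimes4}\Xi\rangle.$$
With high probability $\mathcal I$ contains $O(K^2)$ eigenvalues. By Cauchy–Schwarz,
$$\Big|\sum_{i,l}\Xi_{il}\,\chi(\lambda_i)\chi'(\lambda_l)\Big|\le CK^4(\omega\omega')^{-2}\langle\Xi,\Gamma_1^{\otimes4}\Xi\rangle^{1/2}.$$
Since $K^4q^{-1/8}\le K^{-1/2}=q^{-1/100}$, Proposition 5.1 now gives
$$\mathbb E|\Xi F|\le N^{o(1)}q^{-1/100}\prod_i\omega_i^{-C}.$$

**Conclusion.** On the exceptional events we use the trivial resolvent bound $N/\omega$. By Proposition 3.1, every local observable therefore satisfies
$$|\mathbb ELF(H+V)|\le N^{1+o(1)}q^{-1/100},$$
uniformly in $\|V\|\le1/q$.

For $s\le s_*$, the matrix $V=W(s)-sE/2$ has norm at most $4\sqrt{s_*}\le1/q$ with high probability, by (2.1). We condition on $V$, and use $|LF|\le N^C$ on the complementary event. This gives
$$|\mathbb EF(H(s_*))-\mathbb EF(H)|\le\int_0^{s_*}|\mathbb ELF(H(s))|\,\mathrm ds\le N^{o(1)}q^{-1/200}=o(1).\qquad∎$$

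### 6.3. Proof of Proposition 2.2

We use the following theorem of Landon, Sosoe and Yau [18, Theorem 2.2].

*Fix $\delta>0$. Let $M$ be a deterministic real symmetric matrix with $\|M\|\le N^C$, such that*
$$c\le\operatorname{Im}N^{-1}\operatorname{Tr}(M-z)^{-1}\le C\qquad\text{for }|\operatorname{Re}z|\le\ell,\quad g\le\operatorname{Im}z\le10.$$
*Assume that $N^{\delta-1}\le g\le N^{-\delta}$, $\ell\le N^{-\delta}$ and $N^\delta g\le s\le N^{-\delta}\ell^2$. Let $\varrho_s$ be the density at $0$ of the free convolution of the spectral measure of $M$ with the semicircle law of variance $s$. Then the correlation functions of $M+\sqrt sW$ at $0$, rescaled by $N\varrho_s$ and tested against a fixed smooth compactly supported function, differ from those of the GOE by $O(N^{-c})$.*

The theorem is stated in [18] for diagonal $M$. This is no restriction, by the orthogonal invariance of $W$.

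Condition on $H$, and take
$$s=s_*,\qquad M=H-E-\tfrac12sE,\qquad g=q^{1/400}/N,\qquad\ell=N^{-1/10}.$$
By Theorem 1.2, the hypotheses hold with high probability.

It remains to identify $\varrho_s$. The Stieltjes transform of the free convolution at $z$ is the unique fixed point in the upper half-plane of
$$\mathfrak m\longmapsto N^{-1}\operatorname{Tr}(M-z-s\mathfrak m)^{-1}.$$
Let $m_0=m(E+\mathrm i0)$, and let $\operatorname{Im}z>0$ and $|z|\le s$. By Theorem 1.2, this map sends the disc $|\mathfrak m-m_0|\le\frac12\operatorname{Im}m_0$ into the disc $|\mathfrak m-m_0|\le N^{-c}$. By Brouwer's theorem, the fixed point lies in the smaller disc. Hence $\varrho_s=\varrho(E)+O(N^{-c})$.

By (6.1), the number of eigenvalues of $H(s_*)$ within $C/N$ of $E$ is $\prec1$. Replacing $\varrho_s$ by $\varrho(E)$ therefore changes the expectation of a local observable by $o(1)$. Finally, that expectation is a finite sum of correlation functions tested against smooth compactly supported functions. The claim follows by averaging over $H$. ∎
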